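\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Inf}{Inf}

\title{Multi-Objective Model Checking of\\ Markov Decision Processes in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a space-efficient algorithm for multi-objective model checking of
Markov Decision Processes (MDPs). The input is an MDP $M$ and a query $B$,
which is a boolean combination of linear constraints on the probabilities of
several $\omega$-regular properties, presented by deterministic automata.
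Etessami, Kwiatkowska, Vardi and Yannakakis decided multi-objective queries in
time polynomial in $|M|$, using space exponential in $|B|$. Our algorithm runs
in time $|M|^{O(1)}+2^{|B|^{O(1)}}$ and, simultaneously, in space polynomial in
$|M|$, $|B|$ and the \emph{width} of the query. The width is the product, over
the automata, of the size of the largest strongly connected component. The
algorithm is exact, produces a strategy, and extends to approximating the
Pareto curve and to listing its vertices.

Boolean combinations of any number of reachability, safety, until, B\"uchi,
parity, Rabin and Streett objectives have width $1$, and so their
multi-objective queries are PSPACE-complete. In particular, this settles the
complexity of multi-objective reachability with arbitrary target sets and of
relational reachability, which were known to be PSPACE-hard and in EXPTIME.
With components of size two the problem is already EXPTIME-complete.
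\end{abstract}

\section{Introduction}

A Markov Decision Process (MDP) describes a system whose evolution depends
both on chance and on the decisions of a controller. A specification of such a
system usually has several parts, and these may compete with each other. In
\emph{multi-objective model checking} we are given linear-time properties
$\varphi_1,\ldots,\varphi_k$, and we look for one strategy under which their
probabilities meet given constraints. The basic case is \emph{achievability}:
each $\varphi_i$ must hold with probability at least $r_i$.

Etessami, Kwiatkowska, Vardi and Yannakakis \cite[Theorem 5.1]{EKVY08} proved
that every fixed query of this kind over $\omega$-regular properties can be
decided in time polynomial in the size of the MDP, and that the Pareto curve
can be approximated efficiently. Their algorithm solves a linear program on the
product of the MDP with automata for the properties, so it needs space
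exponential in $k$. This is so even when each $\varphi_i$ just asks to visit a
set of states, because the product records which sets have been visited. For
that problem, \emph{multi-objective reachability}, Randour, Raskin and Sankur
\cite{RRS17} proved PSPACE-hardness. The best upper bound has remained EXPTIME
(see \cite[Section 3.1]{DKQR20} and \cite{GW26}).

One might hope to explore the product recursively, since the collection of
visited sets can grow only $k$ times. A small example shows what goes wrong.
In each round a server either shuts down, with probability $2^{-k}$, or serves
client $i\in\{1,\ldots,k\}$, with probability $2^{i-1-k}$. By
inclusion--exclusion, the probability that every client is served is
\[
\sum_{S\subseteq\{1,\ldots,k\}}\frac{(-1)^{|S|}}{1+\sum_{i\in S}2^{i-1}}
\;=\;\sum_{j=1}^{2^k}\pm\frac1j .
\]
The denominator of this number is divisible by every prime in
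$(2^{k-1},2^k]$, so it has exponentially many digits. Thus a polynomial-space
algorithm cannot store even one of the values that the recursion would return.
With a controller and several objectives there are two more difficulties.
Strategies may need exponential memory \cite{RRS17}, so they cannot be stored
as tables. And the thresholds $r_i$ tie together the choices made in all parts
of the product.

We show that these difficulties can be overcome. Suppose the properties are
presented by deterministic automata. Take the size of the largest strongly
connected component of each automaton, and call the product $W$ of these sizes
the \emph{width}. Given an MDP $M$ and any boolean combination $B$ of linear
inequalities on the probabilities of the properties, we decide whether some
strategy satisfies $B$, and if so output one, in
\[
\text{time }\ |M|^{O(1)}+2^{|B|^{O(1)}}
\qquad\text{and space }\ (|M|+|B|+W)^{O(1)}.
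\]
One algorithm meets both bounds, and all exponents are absolute constants. We
obtain corresponding bounds for approximating the Pareto curve, and we can list
its vertices exactly within the same space (Theorem~\ref{thm:main}). For a
fixed query this gives back the theorem of \cite{EKVY08}.

Many common objectives have width $1$, however many of them are combined. They
include reachability, safety, until, ordered visits, and all B\"uchi, parity,
Rabin, Streett and Muller conditions on the state labels. For these we obtain
PSPACE-completeness, with no restriction on the MDP, the thresholds or the
number of objectives. The same follows for the relational reachability problems
of Gerlach, Winkler, \'Abrah\'am, Bonakdarpour and Junges, whose exact
complexity is left open in \cite[Section 7.2]{GW26}. Some dependence on the
width is unavoidable unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

The algorithm has three parts. First, we optimize a weighted sum of the
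objectives by a scaling method, which stores a policy for only one small piece
of the product per level of recursion. Second, we show that the resulting
optimal policy has a short \emph{name}, from which its exponentially large
table can be recomputed. The length of the name does not depend on the length
of the weights. Third, we search the space of weights by a cutting-plane method
that remembers nothing but a few names and a counter.

\medskip
\noindent{\bf Related work.}
Model checking of MDPs against one $\omega$-regular property, or a weighted sum
of them, is treated in \cite{CY95,CY98}. The reduction to reachability that we
recall in Section~\ref{sec:basics} is standard \cite{CY98,dA97,EKVY08}.
Answering multi-objective queries through a sequence of weighted sums is
suggested in \cite{EKVY08} and developed in \cite{FKP12}. Approximate Pareto
curves, and their construction by grids, come from \cite{PY00}.

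The closest earlier result is that of \cite{RRS17}, where multi-objective
reachability is shown to be PSPACE-complete when all thresholds equal $1$. In
that case a recursive call returns a single bit, and the difficulties above do
not arise. The same is true of the PSPACE algorithms for non-stochastic games
with several reachability targets \cite{FH10} or with partially ordered
automata \cite{AL04}. The idea of exploiting the order on the components of an
automaton is taken from those works. Relational reachability was studied in
\cite{GW25} and extended to conjunctions in \cite{GW26}, in both cases with a
PSPACE lower bound and an EXPTIME upper bound.

Our tools also have precedents. The rounding step in
Theorem~\ref{thm:opt} follows the pattern of scaling and iterative refinement
in linear programming \cite{Tar86,GSW16}. Replacing a weight vector by another
with the same signs on a given family of vectors is the idea of \cite{FT87}.
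Counting sign patterns layer by layer is familiar from bounds on VC dimension
\cite{GJ95,BMM98}, and our names can be seen as an effective form of such a
count. The outer search is the centre-of-gravity method \cite{Lev65,New65}.
Cutting-plane methods that discard old cuts are well known \cite{Vai96}; we
discard them by means of the quantitative Helly theorem \cite{BKP82,Nas16}.

\section{Basics and background}\label{sec:basics}

A labeled MDP $M$ has a finite set $V$ of states, an initial state $u$, and a
labeling $l:V\to\Sigma=2^Q$, where $Q$ is a set of propositions. Each state $v$
has a nonempty finite set of actions, and each action $\gamma$ gives a rational
distribution $p(v,\gamma,\cdot)$ on $V$. We write $|M|$ for the encoding size,
with numbers in binary. A \emph{strategy} $\sigma$ maps each finite history of
states and actions to a distribution on the actions of its last state. We write
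$\Pr^\sigma_u(\varphi)$ for the probability that the sequence of labels
satisfies $\varphi$. A \emph{mixture} draws one of finitely many strategies at
the start and then follows it. By conditioning the draw on the history, a
mixture is equivalent to a strategy.

An \emph{automaton} is deterministic and complete, with alphabet $\Sigma$. Its
transitions are guarded by propositional formulas over $Q$, and parallel
transitions are allowed. A tuple of properties
$\Phi=\langle\varphi_1,\ldots,\varphi_k\rangle$ is presented by automata
$A_1,\ldots,A_r$, all reading the same word, and by one boolean formula for
each $\varphi_i$. The atoms of these formulas are $\Inf(e)$, meaning that the
transition $e$ of one of the automata is taken infinitely often. Deterministic
Muller automata are a special case, so all $\omega$-regular properties can be
presented in this way. The \emph{width} is
\[
W=\prod_{i=1}^r\bigl(\text{number of states in the largest strongly connected
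component of }A_i\bigr).
\]

For example, let $\beta,\beta_1,\beta_2,\ldots$ be propositional formulas. The
properties $\Box\Diamond\beta$ and $\Diamond\Box\beta$ need one state with two
loops. The obvious automata for $\Diamond\beta$, $\Box\beta$,
$\beta_1\,\mathsf U\,\beta_2$ and
$\Diamond(\beta_1\wedge\Diamond(\beta_2\wedge\cdots\wedge\Diamond\beta_j))$
have polynomial size and no cycles other than loops. We call boolean
combinations of all these properties \emph{basic}. Every tuple of basic
properties has a presentation of polynomial size and width $1$.

The \emph{value vector} of a strategy $\sigma$ is
$t^\sigma=(\Pr^\sigma_u(\varphi_i))_{i=1}^k$. Let $T$ be the set of all value
vectors. A \emph{query} $B$ consists of a presentation of $\Phi$ and a boolean
combination of rational linear inequalities, strict or not, in
$t_1,\ldots,t_k$. It is \emph{satisfiable} if some $t\in T$ satisfies it. The
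queries of \cite{EKVY08} are those in which each inequality has one variable.
The \emph{achievable set} is
$U=\{t\in\real^k_{\ge0}\mid t\le t'\text{ for some }t'\in T\}$, and the
\emph{Pareto curve} is the set of its maximal elements. An
\emph{$\epsilon$-approximate Pareto curve} is a subset of $U$ that contains,
for every $t\in U$, some $t'$ with $t\le(1+\epsilon)t'$.

Throughout, $n$ is an integer with $n\ge|M|$, and $q\ge2$ is the size of $B$,
or of $\Phi$ if no query is given. There are at most $2^q$ tuples of automaton
states. In particular $W\le2^q$.

\medskip
\noindent{\bf Reduction to reachability.}
The \emph{product} has states $(v,s)$, where $v\in V$ and $s$ is a tuple of
automaton states. The state $(v,s)$ \emph{fires} the transitions that the
automata take from $s$ on the letter $l(v)$. If these lead to $s'$, then action
$\gamma$ moves from $(v,s)$ to $(v',s')$ with probability $p(v,\gamma,v')$. The
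product starts at $u$ and the initial automaton states. Its strategies
correspond to those of $M$. A \emph{product strategy} is one that depends only
on the current state of the product.

Choose one strongly connected component in each automaton. The product states
whose automaton states lie in the chosen components form a \emph{block}. A
block has at most $nW$ states and state-action pairs. Number the components of
each automaton $0,1,2,\ldots$ so that transitions between different components
decrease the number. The \emph{level} of a block is one plus the sum of the
numbers of its components. Levels lie in $\{1,\ldots,h\}$ with $h\le q$, and
every transition either stays in its block or goes to a lower level.

An \emph{end component} is a nonempty set $E$ of state-action pairs such that
all successors of these pairs are states of $E$ and the resulting graph is
strongly connected. We use the following facts from \cite{dA97}. Maximal end
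components (MECs) have disjoint state sets and can be computed in polynomial
time. Under any strategy, the pairs used infinitely often almost surely form an
end component. Every end component $E$ of the product lies within a block. Its
\emph{outcome} $z(E)\in\{0,1\}^k$ lists the truth values of the $\varphi_i$ when
the transitions taken infinitely often are exactly those fired by states of $E$.

Define an MDP $G$ by contracting each MEC $C$ of the product to one state and
adding a \emph{terminal} state for each $z\in\{0,1\}^k$. States outside the
MECs keep their actions. The actions of $C$ are of two kinds:
\begin{itemize}
\item the pairs $(y,\gamma)\notin C$ with $y$ a state of $C$, with their
original distributions;
\item for each outcome $z$ of an end component contained in $C$, a \emph{stop
action} leading to $z$.
\end{itemize}
The MDP $G$ inherits an initial state $x_0$, blocks and levels. Terminals have
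level $0$. Let $G_j$ be the part of $G$ of level at most $j$; no transition
leaves it. There is no end component among the nonterminals of $G$, since
expanding it would give an end component of the product containing a pair that
is in no MEC. Hence every strategy of $G$ reaches a terminal almost surely.

A \emph{policy} $\pi$ chooses one action at each nonterminal of $G$. Let
$t^\pi(x)\in[0,1]^k$ be the expectation of the terminal reached from $x$. These
vectors solve a nonsingular linear system. By Cramer's rule we can compute an
integer $L=(n2^q)^{O(1)}$ such that
\begin{equation}\label{eq:L}
\text{for each $\pi$, the entries of the vectors $t^\pi(x)$ have a common
denominator at most $2^L$.}
\end{equation}
For $w\in\real^k$ let $f_w(x)=\max_\pi w\cdot t^\pi(x)$. Since all policies
terminate, $f_w$ is the unique solution of the Bellman equations
\[
f(x)=\max_\gamma\sum_y p(x,\gamma,y)f(y)\quad(x\text{ nonterminal}),
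\qquad f(z)=w\cdot z\quad(z\text{ terminal}),
\]
and every policy that chooses maximizing actions attains it \cite{BT91}. The
same holds on any part of $G$ that no transition leaves. Fix an order on the
actions, and let $\pi_w$ be the policy that chooses the \emph{first} maximizing
action at each state.

\begin{proposition}\label{prop:hull}
$T=\conv\{t^\pi(x_0)\mid\pi\text{ a policy}\}$. Each $t^\pi(x_0)$ is the value
vector of a product strategy.
\end{proposition}

\begin{proof}
Given $\pi$, follow it outside the MECs. Suppose $\pi(C)=(y,\gamma)$. Then play
$\gamma$ at $y$, and at the other states of $C$ play uniformly among the actions
in $C$, so that $y$ is reached almost surely. Suppose instead that $\pi(C)$
stops with outcome $z$. Fix an end component $E\subseteq C$ with $z(E)=z$. Play
uniformly in $E$ at its states, and uniformly in $C$ at the other states of
$C$. Almost surely the states visited infinitely often are then exactly those
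of $E$. This product strategy has value vector $t^\pi(x_0)$, and mixtures give
the convex hull.

Conversely, fix a strategy $\sigma$ and $w\in\real^k$, and regard $f_w$ as a
function on the product that is constant on each MEC. By the Bellman equations,
no action increases its expectation, and $f_w\ge w\cdot z(E)$ on every end
component $E$. Almost surely the run settles in the end component $E$ of its
recurring pairs, and $f_w$ is eventually constant along it. Bounded convergence
gives $w\cdot t^\sigma\le f_w(x_0)$. So no hyperplane separates $t^\sigma$ from
the convex hull.
\end{proof}

Thus $T$ is a polytope. The Pareto curve is a union of its faces, and the
\emph{vertices} of the curve are the vertices of $T$ that lie on it. It is shown
in \cite[Theorem 2.1]{EKVY08} that two objectives on $m$ states can give
$m^{\Omega(\log m)}$ vertices. In fact the number can be exponential, so a fast
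algorithm cannot afford to enumerate them. The proof uses the iterated tent
map, as in lower bounds for neural networks \cite{Tel15}; see also \cite{HY21}
for exponential shadows of polytopes built by sums and convex hulls.

\begin{proposition}\label{prop:exp}
For every $m$ there is an MDP with $O(m)$ states and transitions, all
probabilities being multiples of $1/8$, whose Pareto curve for reaching two
absorbing states has more than $2^m$ vertices.
\end{proposition}

\begin{proof}
Take states $a_i,b_i,e_i$ for $0\le i\le m+1$, and a sink that receives all
probability not mentioned. The targets are $a_0$ and $b_0$, and the initial
state is $a_{m+1}$. State $e_0$ moves to each target with probability $1/2$,
and $e_{i+1}$ moves to $e_i$ with probability $1/8$. At $a_{i+1}$ the controller
selects $a_i$ or $b_i$, and moves there with probability $1/2$. State $b_{i+1}$
moves to each of $a_i,b_i,e_i$ with probability $1/4$.

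Give the targets weights $\lambda$ and $1-\lambda$, where $0\le\lambda\le1$. Let
$f_i(\lambda)$ and $g_i(\lambda)$ be the optimal values at $a_i$ and $b_i$.
These functions are convex and piecewise linear, and
\[
f_{i+1}=\tfrac14(f_i+g_i)+\tfrac14|f_i-g_i|,\qquad
g_{i+1}=\tfrac14(f_i+g_i)+8^{-i-1}.
\]
By induction $f_i-g_i=8^{-i}Z^i(2\lambda-1)$, where $Z^i$ is the $i$-th iterate
of $Z(x)=2|x|-1$. On $[-1,1]$ the map $Z^m$ has $2^m$ linear pieces, each onto
$[-1,1]$. So $f_m-g_m$ has $2^m$ zeros in $(0,1)$, and near each it is linear
and nonconstant. As $f_m+g_m$ is convex, the slope of $f_{m+1}$ strictly
increases at each zero. Hence $f_{m+1}$ has more than $2^m$ linear pieces, and
these come from distinct vertices of the Pareto curve.
\end{proof}

\noindent{\bf Computing in small space.}
As usual, the input is read-only, the output is write-only, and only the work
tapes count as space. When $n>2^q$ the whole of $G$ fits in polynomial space,
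and we deal with that case in Section~\ref{sec:main}. \emph{From here to the end
of Section~\ref{sec:multi} we assume $n\le2^q$.}

Call an object \emph{short} if its encoding has length at most
$(n+q+W)^{O(1)}$, and \emph{long} if it has length at most $2^{q^{O(1)}}$. A
block of the product is short. The MDP $G$, the table of a policy, and the
vectors $t^\pi(x)$ have length $2^{O(q)}$. A procedure on long inputs is
\emph{frugal} if it runs in time $2^{q^{O(1)}}$ and, simultaneously, in space
$(n+q+W)^{O(1)}$. The exponents may depend on the exponent in the bound on the
input length, but not on the instance. We use four facts.

\begin{enumerate}[(F1)]
\item A polynomial-time computation on a short input is frugal, because
$n,W\le 2^q$.

\item Sums and products of lists of rationals, comparisons, integer parts,
determinants, ranks, and solutions of nonsingular linear systems are computable
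in uniform $\mathrm{NC}^2$ \cite{BCP83,Coo85,IMR80}. Hence they are computable
in space $O(\log^2N)$ on inputs of length $N$ \cite{Bor77}, with outputs of
length $N^{O(1)}$. We never reduce fractions to lowest terms. On long inputs
the space is $q^{O(1)}$, so these operations are frugal.

\item Consider a polytope given by $q^{O(1)}$ constraints in $q^{O(1)}$
variables, with long coefficients. Its vertices can be listed frugally, by
applying (F2) to all square subsystems. So we can also test it for emptiness
and optimize over it.

\item Consider a chain of $c$ procedures, each reading a common input and the
output of its predecessor. Suppose each takes time at most $N$ and space at
most $S$, on inputs of length at most $N$. By rerunning the predecessor whenever
a bit of its output is needed, we evaluate the chain in time $N^{O(c)}$ and
space $O(c(S+\log N))$. So a constant number of frugal procedures compose to a
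frugal procedure. So do $q$ of them, \emph{provided that they obey common
bounds}.
\end{enumerate}
We use chains of nonconstant length twice. Both times the objects passed along
are tables of policies, of length $2^{O(q)}$, and this gives the common bounds.

\begin{lemma}\label{lem:G}
The MDP $G$ can be output frugally. Given a policy, so can the product strategy
of Proposition~\ref{prop:hull}. Without the assumption $n\le2^q$, both tasks
take time $(n2^q)^{O(1)}$.
\end{lemma}

\begin{proof}
The MECs of a block are found by (F1) whenever they are needed. To test whether
$z$ is the outcome of an end component in $C$, run through the at most $2^q$
sets $X$ of automaton transitions. For each $X$, compute the MECs of the part
of $C$ whose states fire only transitions in $X$, and evaluate their outcomes.
An end component that fires exactly $X$ lies in one of these MECs, which also
fires exactly $X$. So every outcome is found, together with a witness $E$.
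\end{proof}

\section{Weighted reachability}\label{sec:weighted}

We begin with a single weighted sum of the objectives. For a policy $\pi$, a
nonterminal $x$ and an action $\gamma$ of $x$, define the \emph{advantage vector}
\[
a^\pi(x,\gamma)=\sum_y p(x,\gamma,y)\,t^\pi(y)-t^\pi(x)\in\mathbb Q^k .
\]
It depends only on the choices of $\pi$ in the block of $x$ and at levels below
that of $x$. Also $a^\pi(x,\pi(x))=0$.

\begin{theorem}\label{thm:opt}
Given a long vector $w\in\mathbb Q^k$, the table of $\pi_w$ can be output frugally.
\end{theorem}

\begin{proof}
Positive scaling does not change $\pi_w$. So assume that $w$ is integral, with
$\|w\|_1\le2^b$ and $b=2^{q^{O(1)}}$. We give a frugal procedure that extends the
table of $\pi_w$ from $G_{j-1}$ to $G_j$, with bounds independent of $j$. The
theorem then follows from (F4).

The procedure copies the given table and then treats the blocks of level $j$
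one after another. Let $Y$ be such a block, with $m\le nW$ states. At each state
of $Y$ that has stop actions, keep just one of them, with the largest value of
$w\cdot z$. The remaining actions of $Y$ and their probabilities form a short
object. A \emph{local policy} $\tau$ chooses one of these actions at each state
of $Y$, and so is short too. We evaluate $\tau$ by following $\pi_w$ in
$G_{j-1}$, and put
\[
J(\tau)=\sum_{x\in Y}w\cdot t^\tau(x),\qquad
\gap(\tau)=\max_\rho J(\rho)-J(\tau),\qquad
\alpha(x,\gamma)=w\cdot a^\tau(x,\gamma).
\]
Here $\rho$ ranges over local policies. Let $\Delta\ge0$ be the maximum of
$\alpha$ over the remaining actions of $Y$. The numbers $\alpha(x,\gamma)$ and
$\Delta$ are long. We do not store them, but recompute their bits by (F2) and
(F4).

\begin{lemma}\label{lem:halve}
If $\Delta>0$, then $\gap(\tau)\ge\Delta$, and we can frugally compute a local
policy $\tau'$ with $\gap(\tau')\le\gap(\tau)/2$.
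\end{lemma}

\begin{proof}
For a local policy $\rho$, let $P^\rho$ be its transition matrix restricted to
$Y$, and let
\[
c^\rho(y)=\sum_{x\in Y}\bigl((I-P^\rho)^{-1}\bigr)_{x,y}.
\]
This is the expected number of visits to $y$, summed over all starting states
in $Y$. Positive transition probabilities are at least $2^{-n}$, and all
policies terminate. So from any state the run leaves $Y$ within $m$ steps with
probability at least $2^{-nm}$. Hence
\[
1\le c^\rho(y)\le D:=m^22^{nm},
\]
and $D$ is short. On $Y$ we have
$(I-P^\rho)(t^\rho-t^\tau)=a^\tau(\cdot,\rho(\cdot))$. Inverting, taking the
inner product with $w$, and summing gives
\begin{equation}\label{eq:diff}
J(\rho)-J(\tau)=\sum_{y\in Y}c^\rho(y)\,\alpha(y,\rho(y)).
\end{equation}
Switching $\tau$ at one state to an action with $\alpha=\Delta$ shows that
$\gap(\tau)\ge\Delta$.

Call an action \emph{admissible} if $\alpha\ge-mD\Delta$. The actions of $\tau$
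are admissible. If $\rho$ uses an inadmissible action, then \eqref{eq:diff} is
less than $-mD\Delta+(m-1)D\Delta<0$. So a maximizer $\rho^*$ of $J$ uses only
admissible actions.

Let $\kappa=\Delta/(2mD)$, and give each admissible action the reward
$R(x,\gamma)=\lfloor\alpha(x,\gamma)/\kappa\rfloor$. These are integers between
$-2m^2D^2$ and $2mD$, so we can compute and store all of them. Consider the
problem of maximizing the expected total reward until $Y$ is left, using
admissible actions. Its description is short and all its policies terminate. By
linear programming and (F1) we find a local policy $\tau'$ that is optimal from
every state. In particular $\tau'$ maximizes
$R(\rho):=\sum_yc^\rho(y)R(y,\rho(y))$ among admissible $\rho$. By
\eqref{eq:diff}, each admissible $\rho$ satisfies
\[
0\le J(\rho)-J(\tau)-\kappa R(\rho)\le mD\kappa=\Delta/2 .
\]
Therefore
\[
J(\tau')-J(\tau)\ge\kappa R(\tau')\ge\kappa R(\rho^*)
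\ge\gap(\tau)-\Delta/2\ge\gap(\tau)/2.\qedhere
\]
\end{proof}

Start from any local policy, and apply the lemma until $\Delta=0$. The initial
gap is at most $m2^b$. By \eqref{eq:L}, a nonzero gap is at least $2^{-2L}$. So
there are $O(b+L+\log m)=2^{q^{O(1)}}$ rounds. Only the current local policy is
carried from one round to the next.

When $\Delta=0$, the function $w\cdot t^\tau$ satisfies the Bellman equations on
$Y\cup G_{j-1}$. The discarded stop actions do not affect this, as they are no
better than those kept. Hence $w\cdot t^\tau=f_w$ there. For each state of $Y$
we now scan all its original actions and output the first maximizing one.
\end{proof}

The next theorem lets us remember $\pi_w$ after $w$ has been forgotten.

\begin{theorem}\label{thm:names}
There is a frugal decoding procedure that maps each string of a certain short
length either to the table of a policy or to ``fail'', such that:
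\begin{enumerate}[\em(1.)]
\item For every $w\in\real^k$, some string decodes to $\pi_w$. We call it a
\emph{name} of $\pi_w$.
\item Given a long $w\in\mathbb Q^k$, a name of $\pi_w$ can be computed frugally.
\end{enumerate}
The length of the names and the cost of decoding do not depend on $w$.
\end{theorem}

\begin{proof}
A name is a sequence $\nu_1,\ldots,\nu_h$, padded to a fixed length. Each
$\nu_j$ is a list of at most $k$ entries $(x,\gamma,\tau,c)$. Here $x$ is a
nonterminal of $G_j$, $\gamma$ is an action of $x$, $\tau$ chooses an action at
every state in the block of $x$, and $c\in\{0,-1\}$. States and actions of $G$
have $O(q)$ bits, so a name has $O(hk\,nWq)$ bits.

Decoding has $h$ stages. Stage $j$ receives the table of a policy $\pi^{j-1}$ on
$G_{j-1}$, which is empty for $j=1$, and does the following.
\begin{enumerate}[(a)]
\item For each entry $(x,\gamma,\tau,c)$ of $\nu_j$, compute the advantage
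vector of $(x,\gamma)$, using $\tau$ in the block of $x$ and $\pi^{j-1}$ at
lower levels. Let $A$ be the matrix with these rows, and let $\mathbf c$ be the
column of the numbers $c$.
\item Fail if $\nu_j$ is malformed or the rows are linearly dependent.
Otherwise put $w_j=A^{\mathsf T}(AA^{\mathsf T})^{-1}\mathbf c$, so that
$Aw_j=\mathbf c$. If the list is empty, put $w_j=0$.
\item Output the restriction $\pi^j$ of $\pi_{w_j}$ to $G_j$.
\end{enumerate}
The result is $\pi^h$. The vector $w_j$ is obtained from $G$, $\nu_j$ and a
table by a constant number of rounds of the operations in (F2). So its length
is $2^{O(q)}$, uniformly in $j$. By Theorem~\ref{thm:opt} the stages are frugal
with common bounds, and by (F4) decoding is frugal.

For (1.), fix $w$ and write $\pi=\pi_w$. Let $\mathcal A_j$ be the family of all
vectors $a^\pi(x,\gamma)$ with $x$ in $G_j$. The Bellman equations give
$w\cdot a\le0$ for all $a\in\mathcal A_j$. Let $P_j$ be the polyhedron of all
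$w'\in\real^k$ such that, for every $a\in\mathcal A_j$,
\[
w'\cdot a=0\ \text{ if }w\cdot a=0,\qquad\qquad
w'\cdot a\le-1\ \text{ if }w\cdot a<0 .
\]
It contains a positive multiple of $w$, so it is nonempty. If $w'\in P_j$, then
$w'\cdot t^\pi$ satisfies the Bellman equations for $w'$ on $G_j$, with exactly
the same maximizing actions as for $w$. By uniqueness of the solution,
\begin{equation}\label{eq:same}
\pi_{w'}\text{ agrees with $\pi$ on $G_j$, for every }w'\in P_j .
\end{equation}

A minimal nonempty face of a polyhedron is an affine space, obtained by setting
some of the constraints to equality and dropping the rest
\cite[Theorem 8.4]{Sch86}. So there are at most $k$ constraints of $P_j$, with
linearly independent vectors $a^\pi(x,\gamma)$ and right-hand sides
$c\in\{0,-1\}$, such that \emph{every} solution of the corresponding equations
lies in $P_j$. Let $\nu_j$ list these constraints, taking for $\tau$ the
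restriction of $\pi$ to the block of $x$.

Suppose inductively that $\pi^{j-1}$ agrees with $\pi$. Then step (a) recovers
the chosen vectors, step (b) gives $w_j\in P_j$, and $\pi^j$ agrees with $\pi$
by \eqref{eq:same}. Hence the string decodes to $\pi$.

For (2.), Theorem~\ref{thm:opt} and (F2) give frugal access to $\pi$ and to the
constraints of each $P_j$. For each $j$, try all $2^{O(qk)}$ lists of at most
$k$ constraints. Keep the first whose vectors are independent and whose point
$A^{\mathsf T}(AA^{\mathsf T})^{-1}\mathbf c$ lies in $P_j$. We have seen that
such a list exists, and the induction used no other property of it.
\end{proof}

\section{Multi-objective reachability}\label{sec:multi}

We now impose several constraints on the expected terminal of $G$. We need two
results from convex geometry.
\begin{enumerate}[(I)]
\item (Gr\"unbaum \cite{Gru60}.) If $K\subseteq\real^d$ is a convex body, every
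closed half-space that contains the centroid of $K$ contains at least a
fraction $1/e$ of its volume.
\item (Nasz\'odi \cite{Nas16}.) If a family of convex sets in $\real^d$ has an
intersection of volume $v>0$, then some subfamily of at most $2d$ sets has an
intersection of volume at most $C_0e^dd^{2d}v$. Here $C_0$ is an absolute
constant.
\end{enumerate}

\begin{theorem}\label{thm:conj}
Let $g_0,\ldots,g_d:\real^k\to\real$ be affine functions with long rational
coefficients, where $d\le q^{O(1)}$. Consider a system that requires, for each
$i$, either $g_i(t)\ge0$ or $g_i(t)>0$. We can decide frugally whether it has a
solution in $T$. If it does, we can frugally output at most $k+1$ policies $\pi$
and a rational distribution $\mu$ on them such that
$\sum_\pi\mu_\pi t^\pi(x_0)$ is a solution.
\end{theorem}

\begin{proof}
Repeating a constraint if necessary, assume $d\ge1$. Clear denominators, and
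let $H\ge1$ be a long integer that bounds every $|g_i|$ on $[0,1]^k$.

We first remove the strict inequalities. Suppose there is a solution in $T$. By
Proposition~\ref{prop:hull} and Carath\'eodory's theorem, it is a convex
combination of at most $k+1$ vectors $t^\pi(x_0)$. Over the convex combinations
$t$ of these vectors, maximize $\xi\in[0,1]$ subject to $g_i(t)\ge\xi$ for the
strict constraints and $g_i(t)\ge0$ for the others. This linear program has at
most $k+2$ variables. By \eqref{eq:L} it can be written with integer
coefficients of absolute value at most $H2^{(k+1)L}$. Its optimum is positive,
and hence by Cramer's rule is at least
\[
\xi_0=\Bigl((k+2)!\,\bigl(H2^{(k+1)L}\bigr)^{k+2}\Bigr)^{-1}.
\]
The number $\xi_0$ is long. Replace each constraint $g_i>0$ by $g_i-\xi_0\ge0$.
This preserves solvability and adds no solutions. Clear denominators again and
update $H$. From now on all constraints are non-strict.

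Write $g(\pi)=\bigl(g_i(t^\pi(x_0))\bigr)_{i=0}^d$. Call a set $S$ of policies
\emph{successful} if some convex combination of the vectors $g(\pi)$,
$\pi\in S$, is nonnegative. The system is solvable in $T$ if and only if some
set is successful. Let $\Lambda$ be the simplex of probability vectors
$(\lambda_0,\ldots,\lambda_d)$, viewed as a body in $\real^d$ by eliminating
$\lambda_0$. Put
\[
K(S)=\{\lambda\in\Lambda\mid\lambda\cdot g(\pi)\le0\text{ for all }\pi\in S\}.
\]

\begin{lemma}\label{lem:fat}
There is $\theta>0$, with $\log(1/\theta)\le2^{q^{O(1)}}$, such that
$\vol K(S)\ge\theta^d\vol\Lambda$ for every unsuccessful $S$.
\end{lemma}

\begin{proof}
Let $\eta=\bigl((d+1)!\,(2H2^L)^{d+1}\bigr)^{-1}$ and $\theta=\eta/(2H)$. The
case $S=\emptyset$ is trivial. Otherwise, by the minimax theorem, the number
$v=\min_{\lambda\in\Lambda}\max_{\pi\in S}\lambda\cdot g(\pi)$ is negative. It
is attained at a vertex of a linear program in the variables
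$\lambda_1,\ldots,\lambda_d,v$. By \eqref{eq:L}, each constraint of this program
can be scaled to have integer coefficients of absolute value at most $2H2^L$.
Hence $v\le-\eta$. Let $\lambda^*$ attain the minimum. For
$\lambda\in\Lambda$ and $\pi\in S$,
\[
\bigl((1-\theta)\lambda^*+\theta\lambda\bigr)\cdot g(\pi)\le-\eta+2H\theta=0 .
\]
So $K(S)$ contains $(1-\theta)\lambda^*+\theta\Lambda$.
\end{proof}

\begin{lemma}\label{lem:centroid}
Given names for a set $S$ of $q^{O(1)}$ policies, we can decide frugally whether
$S$ is successful. If it is, we can frugally output a witnessing distribution
with support of size at most $k+1$. If it is not, we can frugally output the
volume and the centroid of $K(S)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:names} and (F2) give frugal access to the vectors $g(\pi)$. By
Carath\'eodory's theorem in $\real^k$, a successful set has a successful subset
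of size at most $k+1$. We test all such subsets using (F3).

If $S$ is unsuccessful, then $K(S)$ is a $d$-dimensional polytope with
$q^{O(1)}$ constraints. List its vertices by (F3). Represent a nonempty face by
the set $I$ of all constraints that are tight on it. A set $I$ represents a face
exactly when some vertex is tight on $I$ and no further constraint is tight at
all such vertices. The dimension of that face is $d$ minus the rank of the
normals in $I$. So we can list all chains $F_0\subset\cdots\subset F_d$ of faces
with $\dim F_i=i$, each chain being described by $q^{O(1)}$ bits.

Let $b(F)$ be the average of the vertices of $F$. The simplices
$\conv\{b(F_0),\ldots,b(F_d)\}$ form the barycentric subdivision of $K(S)$. The
volume of each is given by a determinant, and its centroid is the average of
its vertices. Summing gives the volume of $K(S)$, and a weighted average gives
its centroid. This takes a constant number of rounds of enumeration and of the
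operations in (F2), applied to long lists.
\end{proof}

Choose an integer $s=O(d\log(d+1))$ with $(1-1/e)^s\,C_0e^dd^{2d}\le1/2$. The
algorithm keeps a set $S$ of policies, stored as names and initially empty. It
repeats the following \emph{phase}.
\begin{enumerate}[(1)]
\item Do the following $s$ times.
\begin{enumerate}[(a)]
\item Let $\lambda$ be the centroid of $K(S)$, and let $w$ be the linear part of
$\sum_i\lambda_ig_i$.
\item If $\lambda\cdot g(\pi_w)<0$, return No.
\item Compute a name of $\pi_w$ and add it to $S$.
\item If $S$ is successful, return Yes, with the witness of
Lemma~\ref{lem:centroid}.
\end{enumerate}
\item Replace $S$ by a subset $S'$ that minimizes $\vol K(S')$ subject to
$|S'|\le2d$.
\end{enumerate}

\noindent\emph{Correctness.}
Subsets of unsuccessful sets are unsuccessful. So $S$ is unsuccessful whenever
step (a) is reached, and the centroid is defined by Lemma~\ref{lem:fat}. An
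answer Yes is correct by definition. The vector $t^{\pi_w}(x_0)$ maximizes
$\sum_i\lambda_ig_i$ over $T$. If this maximum is negative, no point of $T$
satisfies all the constraints, so an answer No is correct too.

\smallskip
\noindent\emph{Number of phases.}
Consider a pass through (a)--(d) that does not return. Then $g(\pi_w)\ne0$,
since otherwise $\{\pi_w\}$ would be successful. So the affine function
$\lambda'\mapsto\lambda'\cdot g(\pi_w)$ is not identically zero on $\Lambda$. It
is nonnegative at $\lambda$, and nonpositive on the new $K(S)$, which is
nonempty. Hence it is not constant. By (I), the pass multiplies $\vol K(S)$ by
at most $1-1/e$.

For step (2), apply (II) to the family consisting of $\Lambda$ and the
half-spaces given by $S$. Putting $\Lambda$ back into the subfamily can only
decrease the volume. So step (2) multiplies $\vol K(S)$ by at most
$C_0e^dd^{2d}$. Thus each completed phase at least halves the volume. By
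Lemma~\ref{lem:fat}, at most $d\log_2(1/\theta)\le2^{q^{O(1)}}$ phases are
completed.

\smallskip
\noindent\emph{Resources.}
At all times $|S|\le2d+s$, so the list of names is short. A pass through
(a)--(d) turns this list into a new list, or into the answer, by a constant
number of frugal procedures: those of Lemma~\ref{lem:centroid},
Theorems~\ref{thm:opt} and~\ref{thm:names}, and (F2). Step (2) makes
$2^{q^{O(1)}}$ frugal comparisons of volumes. The long vectors $\lambda$ and $w$
are never stored. They are recomputed from the input and the current names, so
their lengths obey one bound throughout the run. Hence the whole algorithm is
frugal.
\end{proof}

\section{Quantitative multi-objective model checking}\label{sec:main}

We now drop the assumption $n\le2^q$.

\begin{theorem}\label{thm:main}
Let $M$ be an MDP, and let $\Phi$ be a tuple of $k$ $\omega$-regular properties,
presented with width $W$.
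\begin{enumerate}[\em(1.)]
\item Given a query $B$ over $\Phi$, we can decide whether some strategy
satisfies $B$, and if so output one, in time $|M|^{O(1)}+2^{|B|^{O(1)}}$ and
simultaneously in space $(|M|+|B|+W)^{O(1)}$. The strategy is a mixture of at
most $k+1$ product strategies.
\item Given $\epsilon=1/\ell$, for an integer $\ell\ge2$, we can output an
$\epsilon$-approximate Pareto curve in time
$(k/\epsilon)^{O(k)}\bigl(|M|^{O(1)}+2^{|\Phi|^{O(1)}}\bigr)$ and simultaneously
in space $(|M|+|\Phi|+W+\log(1/\epsilon))^{O(1)}$.
\item The Pareto curve has at most $2^{(|M|+|\Phi|+W)^{O(1)}}$ vertices, and
they can be listed exactly in space $(|M|+|\Phi|+W)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1.), let $n=|M|$. Run through the truth assignments to the inequalities of
$B$ that make $B$ true. There are at most $2^q$ of them, and each gives a system
of at most $q$ strict or non-strict inequalities. We must test whether one of
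these systems has a solution in $T$. If $n\le2^q$, we use
Theorem~\ref{thm:conj}.

If $n>2^q$, then $G$ can be built in time $n^{O(1)}$, and we use the linear
program of \cite{EKVY08}. It has variables $y_{(x,\gamma)}\ge0$ and, for each
nonterminal $x$, the constraint
\[
\sum_\gamma y_{(x,\gamma)}-\sum_{x',\gamma'}p(x',\gamma',x)\,y_{(x',\gamma')}
=\begin{cases}1&\text{if }x=x_0,\\0&\text{otherwise.}\end{cases}
\]
Since all policies terminate, this defines a polytope whose vertices are the
vectors of expected visits of policies, and a policy can be read off the support
of a vertex \cite{Kal83}. By Proposition~\ref{prop:hull}, the linear map
$y\mapsto\sum_z(\text{flow into }z)\,z$ takes this polytope onto $T$. Add the
system to the program, and maximize a common slack $\xi\le1$ in the strict
inequalities. If there is a solution with $\xi>0$, write it as a convex
combination of vertices of the original polytope. Then reduce the number of
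terms to $k+1$ by Carath\'eodory's theorem in $\real^k$. All this takes time
$n^{O(1)}$ \cite{Sch86}, and hence space $n^{O(1)}$.

In both cases Lemma~\ref{lem:G} converts the policies into product strategies.

For (2.), let $n=|M|+\lceil\log_2\ell\rceil$ and $N=k(\ell+1)$. Let
$\mathbf e_i$ be the $i$-th unit vector, and let $m_i=\max_{t\in T}t_i$. This
maximum is attained by $\pi_{\mathbf e_i}$. Run through the grid points
$(j_1m_1/N,\ldots,j_km_k/N)$ with $j_i\in\{0,\ldots,N\}$, and output those that
lie in $U$. Each test is a system of $k$ inequalities, which we solve as in
(1.). If $n\le2^q$, its coefficients are long and are supplied by
Theorem~\ref{thm:opt}. Otherwise they are computable in time $n^{O(1)}$. There
are $(N+1)^k$ tests, which gives the stated bounds.

To see that the output is an approximate Pareto curve, take $t\in U$. The set
$U$ is convex and contains each $m_i\mathbf e_i$, so it contains
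\[
\frac{\ell}{\ell+1}\,t+\sum_{i=1}^k\frac{m_i}{N}\,\mathbf e_i .
\]
Round this vector down to a grid point $t'$. Then $t'\in U$ and
$t'\ge\frac{\ell}{\ell+1}t$, that is, $t\le(1+\epsilon)t'$.

For (3.), let $n=|M|$. Every vertex of $T$ is the unique maximizer of some
linear function, so it equals $t^{\pi_w}(x_0)$ for some $w$. If $n\le2^q$, then
$\pi_w$ has a name of length $(n+q+W)^{O(1)}$ by Theorem~\ref{thm:names}. If
$n>2^q$, its table has length $n^{O(1)}$ and serves as its name. This proves the
bound on the number of vertices.

Call $t^\pi(x_0)$ a \emph{named point} if some string decodes to $\pi$. Named
points lie in $T$ and include all its vertices. By Carath\'eodory's theorem, a
named point $t$ is a vertex if and only if it is not a convex combination of at
most $k+1$ named points different from $t$. It lies on the Pareto curve if and
only if no convex combination of at most $k+1$ named points is $\ge t$ and has a
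larger coordinate sum. We check both conditions by running through all tuples
of names and applying (F3), or ordinary linear programming if $n>2^q$. We output
$t$ if it passes both tests and no earlier name gives the same point.
\end{proof}

By Proposition~\ref{prop:exp}, the bound in (3.) has to be exponential even for
$k=2$ and $W=1$.

We turn to the consequences for combined complexity. A \emph{relational
reachability query} has the form $\exists\sigma_1\cdots\exists\sigma_j\;B$,
where $B$ is a boolean combination of linear inequalities in terms
$\Pr^{\sigma_i}_v(\Diamond F)$, with $v\in V$ and $F\subseteq V$. The problems
RelReach and MORelReach of \cite{GW25,GW26}, over general strategies, are
special cases.

\begin{corollary}\label{cor:pspace}
The following problems are PSPACE-complete, with both the MDP and the query as
input.
\begin{enumerate}[\em(a.)]
\item Multi-objective reachability: given arbitrary sets
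$F_1,\ldots,F_k\subseteq V$ and rationals $r_1,\ldots,r_k$, decide whether some
$\sigma$ has $\Pr^\sigma_u(\Diamond F_i)\ge r_i$ for all $i$.
\item Satisfiability of queries over basic properties. This remains true if the
properties may also refer to a fixed number of arbitrary deterministic automata
given in the input.
\item Relational reachability queries, and in particular RelReach and MORelReach.
\end{enumerate}
\end{corollary}

\begin{proof}
All three contain the problem of visiting each of $k$ sets with probability $1$,
which is PSPACE-hard \cite[Theorem 2]{RRS17}. For RelReach it is expressed by
the single inequality $\sum_i\Pr^\sigma_u(\Diamond F_i)\ge k$ \cite{GW25}. In
(a.) and (b.) the width is polynomially bounded, so Theorem~\ref{thm:main} gives
membership in PSPACE.

For (c.), suppose $c$ different pairs $(\sigma_i,v)$ occur in the query. Take one
copy of $M$ for each pair, and add an initial state that enters each copy, at its
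state $v$, with probability $1/c$. A strategy sees the first state of the
history, so its behaviours from different initial states can be chosen
independently. Hence choosing $\sigma_1,\ldots,\sigma_j$ amounts to choosing one
strategy in the new MDP. Replace each term $\Pr^{\sigma_i}_v(\Diamond F)$ by $c$
times the probability of reaching $F$ in the copy for $(\sigma_i,v)$. This gives
an equivalent instance of (b.).
\end{proof}

Finally, a routine simulation of alternation shows that the width cannot be
replaced by the size of the largest single component, unless
$\mathrm{PSPACE}=\mathrm{EXPTIME}$.

\begin{proposition}
Satisfiability of queries is EXPTIME-complete, even if every automaton has at
most three states and every component has at most two.
\end{proposition}

\begin{proof}
Membership follows from Theorem~\ref{thm:main}. By \cite{CKS81}, every language
in EXPTIME is accepted by an alternating polynomial-space machine. We may assume
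that its tape is binary, that all its computations halt, and that every
non-halting configuration has a move.

The MDP stores the control state and the head position $i$. At each step the
controller claims a value $b$ for the scanned cell. A move that is legal for $b$
is then chosen, by the controller in an existential state and uniformly at random
in a universal state. The MDP passes through a state labeled with $i$, $b$ and
the bit $b'$ that is written. Halting states are absorbing, and moves off the
tape lead to a rejecting state.

For each cell $i$ there is an automaton with states $0$, $1$ and an absorbing
error state. It starts in the initial content of the cell. On a label $(i,b,b')$
it moves to $b'$ if its state is $b$, and to the error state otherwise. It
ignores all other labels. The query requires that, with probability $1$, each
error state is avoided and an accepting control state is reached.

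If the machine accepts, truthful claims and winning moves satisfy the query.
Conversely, under a strategy that satisfies the query, no history of positive
probability contains a false claim or ends in rejection. These histories are
therefore genuine computations. They include all universal moves, so they contain
an accepting computation tree.
\end{proof}

\section{Concluding remarks}

The saving in space has a price in time. For properties presented as here, the
linear program on the product is solved in time $(|M|2^{|B|})^{O(1)}$, whereas
our exponent is a polynomial in $|B|$. We do not know whether the smaller time
bound is compatible with polynomial space for queries of width $1$. Our algorithm
relies heavily on recomputation, and we make no claim about its performance in
practice.

For unrestricted LTL the width can be doubly exponential in the length of the
formula. There we do not lower the worst-case complexity, which is
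2EXPTIME-complete already for one property \cite{CY95}. We have also not treated
expected total rewards, for which the question of a PSPACE upper bound is raised
in \cite{DKQR20}. Rewards earned inside end components make the set of value
vectors unbounded, so the reduction to $G$ would have to be changed.

\end{document}
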